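# A short proof of the error exponent for sparse mixture detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ligo, Moustakides and Veeravalli proved that, for a weak sparse mixture, both error probabilities of the likelihood ratio test equal $\exp\{-(\tfrac18+o(1))\,n\epsilon^2D^2\}$. Here $\epsilon$ is the mixing weight and $D^2$ is the $\chi^2$-divergence of signal from noise. We prove this in under a page, under the same hypotheses, using one Taylor expansion, Markov's inequality and Hölder's inequality. No tilted measure, central limit theorem or large deviation theorem is needed. The argument also gives the exact rate in the Gaussian "moderate signal" region, where those authors obtained only an upper bound.

## 1. The theorem and earlier work

For each $n$, let $f_0,f_1$ be probability densities and let $\epsilon\in(0,1)$, with $\epsilon\to0$ as $n\to\infty$. All three may depend on $n$, and we suppress this index throughout. The observations $X_1,\dots,X_n$ are i.i.d., with density $f_0$ under $P_0$ and density $(1-\epsilon)f_0+\epsilon f_1$ under $P_1$.

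Let $L=f_1/f_0$; inside an expectation, $L$ means $L(X_1)$. As in [1], the signal law is absolutely continuous with respect to the noise law, so $E_0L=1$. Put
$$
D^2=E_0(L-1)^2,\qquad Z=\frac{dP_1}{dP_0}=\prod_{i=1}^n\bigl(1+\epsilon(L(X_i)-1)\bigr)>0 .
$$
The false alarm and miss probabilities of the likelihood ratio test are
$$
P_{\rm FA}=P_0(Z\ge1),\qquad P_{\rm MD}=P_1(Z<1).
$$
We write $E[V;A]$ for $E[V\mathbf 1_A]$.

**Theorem 1** (Ligo, Moustakides and Veeravalli [1, Theorem 3.1]). *Suppose that $D<\infty$, that $\epsilon D\to0$, that $a:=n\epsilon^2D^2\to\infty$, and that for every sufficiently small $\gamma>0$,*
$$
D^{-2}\,E_0\bigl[(L-1)^2;\ L\ge1+\gamma/\epsilon\bigr]\to0. \tag{1}
$$
*Then*
$$
\lim_{n\to\infty}\frac{\log P_{\rm FA}}{a}=\lim_{n\to\infty}\frac{\log P_{\rm MD}}{a}=-\frac18 .
$$

**Earlier work.** The only proof of Theorem 1 in this generality that I know of is the original one. (I have not consulted Ligo's thesis [2] on the same problem.) Its upper bound is a Chernoff bound. Its lower bound adapts the proof of Cramér's theorem, using an $n$-dependent exponential tilt, the Lindeberg–Feller theorem and three lemmas proved in a supplement.

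There are related results in other settings:

- Ermakov [3] proved lower bounds on testing errors in the moderate deviation zone.
- For densities that do not depend on $n$, Inglot [4, Proposition 7] obtained the moderate deviations of $\log Z$ under $P_0$, by invoking a theorem of Ermakov on triangular arrays.
- Mukherjee and Sen [5] found the exponent $1/8$ in a minimax version of the Gaussian problem.

**What is new.** The main contribution is the proof in Section 2. It replaces the whole tilting argument by the single inequality (4), and it treats both errors at once. Section 3 compares it with the other routes. Section 4, which is not needed for Theorem 1, uses the same inequality to settle a case left open in [1].

The ingredients are classical. Step 1 is a Lindeberg-type truncation, versions of which appear in [1]. The upper bound is the Chernoff bound used there. Inequality (4) is a variant of the Paley–Zygmund argument [6].

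## 2. Proof of Theorem 1

### Step 1. The moments of $Z$

Fix $s\in(0,1)$. Put $Y=\epsilon(L(X_1)-1)$ and $v=\epsilon^2D^2$, so that $E_0Y=0$ and $E_0Y^2=v$. Define $g$ on $[-1,\infty)$ by
$$
(1+y)^s=1+sy-y^2g(y),\qquad g(0)=\tfrac12s(1-s).
$$
By Taylor's formula, $g$ is continuous. It tends to $0$ at infinity, so it is bounded.

Fix a small $\gamma>0$. For large $n$ we have $Y\ge-\epsilon>-\gamma$, and hence
$$
\left|\frac{E_0[Y^2g(Y)]}{v}-g(0)\right|
\le\sup_{|y|\le\gamma}|g(y)-g(0)|+2\|g\|_\infty\frac{E_0[Y^2;\,Y\ge\gamma]}{v}.
$$
The last term tends to $0$ by (1), and the supremum tends to $0$ with $\gamma$. Thus $E_0(1+Y)^s=1-v\,(g(0)+o(1))$. Since $v\to0$ and $a=nv$, independence gives
$$
\log E_0Z^s=n\log E_0(1+Y)^s=-a\bigl(\tfrac12s(1-s)+o(1)\bigr). \tag{2}
$$

### Step 2. From moments to errors

Let $(P,W,A)$ be either
$$
(P_0,\ Z,\ \{Z\ge1\})\qquad\text{or}\qquad(P_1,\ 1/Z,\ \{Z<1\}).
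$$
Then $P(A)$ is $P_{\rm FA}$ or $P_{\rm MD}$, respectively. In both cases $W\ge1$ on $A$ and $W\le1$ off $A$. Let $m(s)=E_PW^s$. Because $E_1Z^{-s}=E_0Z^{1-s}$, formula (2) gives, in both cases,
$$
\frac{\log m(s)}{a}\to-\frac{s(1-s)}2\qquad(0<s<1). \tag{3}
$$

*Upper bound.* By Markov's inequality, $P(A)\le m(\tfrac12)=e^{-a(1/8+o(1))}$.

*Lower bound.* Fix $\tfrac12<s<t<1$. Using $W^s\le W^{1/2}$ off $A$, and Hölder's inequality on $A$, we get
$$
m(s)\le m(\tfrac12)+m(t)^{s/t}\,P(A)^{1-s/t}. \tag{4}
$$
Since $s(1-s)<\tfrac14$ and $a\to\infty$, (3) shows that $m(\tfrac12)\le\tfrac12m(s)$ for large $n$. For such $n$, (4) gives
$$
P(A)^{t-s}\ge\bigl(\tfrac12m(s)\bigr)^t\,m(t)^{-s}.
$$
Taking logarithms and using (3),
$$
\liminf_{n\to\infty}\frac{\log P(A)}{a}\ \ge\ \frac{-ts(1-s)+st(1-t)}{2(t-s)}=-\frac{st}{2}.
$$
Letting $s,t\downarrow\tfrac12$ gives $-\tfrac18$. $\qquad\blacksquare$

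## 3. Comparison with other routes

**The original proof.** The table lists the components of the proof in [1] and what replaces them.

| In [1] | Here |
|---|---|
| An upper estimate of $E_0(1+Y)^{1/2}$, and a separate lemma bounding $E_0(1+Y)^s$ from below uniformly in $s$ | One expansion at fixed $s$ |
| The minimizer $s_n$, the tilted law, and differentiation under the integral to find its mean | Not needed |
| A lemma bounding the tilted variance from both sides | Not needed |
| A lemma checking Lindeberg's condition under the tilt, and the Lindeberg–Feller theorem | Not needed |
| Removal of the tilt, with two uses of Jensen's inequality | Inequality (4) |
| A second pass through the argument for $P_{\rm MD}$ | The symmetry $s\leftrightarrow1-s$ |

**General large deviation theorems.** After Step 1, one could finish by quoting a local form of the Gärtner–Ellis theorem (see [7] and [8, §2.3]). That would move the lower bound into the cited theorem. Its usual proof tilts the measure, confines the tilted law to a window by two Chernoff bounds, and removes the tilt. The reverse Chernoff bound of Zhang and Zhou [9, Lemma 1] is an explicit inequality of this kind, with four parameters to choose. Step 2 needs no tilt, window or Legendre transform, and it uses nothing beyond Hölder's inequality.

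**The second moment method.** The usual Paley–Zygmund inequality gives tail exponents up to constant factors, as in [9, Theorem 1]. It corresponds to $t=2s$, for which $st/2>1/4$. The sharp constant comes from letting the Hölder exponent $t/s$ tend to $1$.

## 4. Beyond weak signals

Step 2 uses very little about the shape of the limit in (2).

**Lemma 2.** *Let $a\to\infty$ be any sequence such that $a^{-1}\log E_0Z^s\to-\psi(s)$ for each $s\in(0,1)$. Suppose that $\psi$ is differentiable and has a unique maximizer $\sigma\in(0,1)$. Then $a^{-1}\log P_{\rm FA}$ and $a^{-1}\log P_{\rm MD}$ both tend to $-\psi(\sigma)$.*

*Proof.* Markov's inequality gives $P_{\rm FA}\le E_0Z^\sigma$, which is the upper bound. Let $\sigma<s<t<1$. Inequality (4) holds with $\sigma$ in place of $\tfrac12$, and $m(\sigma)\le\tfrac12m(s)$ for large $n$ because $\psi(\sigma)>\psi(s)$. As in Step 2,
$$
\liminf_{n\to\infty}\frac{\log P_{\rm FA}}a\ge\frac{s\psi(t)-t\psi(s)}{t-s}=-\psi(s)+s\,\frac{\psi(t)-\psi(s)}{t-s}.
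$$
Let $s\downarrow\sigma$, then $t\downarrow\sigma$, and use $\psi'(\sigma)=0$. For $P_{\rm MD}$, apply the same argument to $(P_1,1/Z)$. This replaces $\psi(s)$ by $\psi(1-s)$, which has the same maximum value. $\blacksquare$

Below we keep the notation $Y=\epsilon(L-1)$ and write $h_s(u)=1+su-(1+u)^s$. This function is nonnegative for $u\ge-1$ and $0<s<1$.

### Moderate Gaussian signals

Let $f_0$ and $f_1$ be the $N(0,1)$ and $N(\mu,1)$ densities, and let
$$
\epsilon=n^{-\beta},\quad \mu=\sqrt{2r\log n},\quad 0<\beta<1,\quad
\max\Bigl\{\tfrac\beta3,\ \bigl(1-\sqrt{1-\beta}\bigr)^2\Bigr\}<r<\beta. \tag{5}
$$
Here condition (1) fails. Theorem 3.8 of [1] gives only an upper bound on the errors, and [1, §6] asks for lower bounds. The next theorem gives the exact rate and constant; I know of no earlier determination of this constant. We write $B$ for the beta function.

**Theorem 3.** *Assume (5), and put*
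$$
\kappa=\frac{\beta+r}{2r}\in(1,2),\qquad
a=\frac{n^{1-\kappa^2r}}{\sqrt{4\pi r\log n}},\qquad
\psi(s)=\frac{s(1-s)}{\kappa(\kappa-1)}\,B(2-\kappa,\ \kappa-s).
$$
*Then $a^{-1}\log P_{\rm FA}$ and $a^{-1}\log P_{\rm MD}$ both tend to $-\max_{0\le s\le1}\psi(s)$.*

*Proof.* We check the hypotheses of Lemma 2.

First, (5) gives $(1-\sqrt r)^2<1-\beta$, that is, $\beta+r<2\sqrt r$. Hence $\kappa^2r<1$ and $a\to\infty$.

Next, for $u\ge0$ we have $0\le h_s(u)\le\min(u,u^2)$ and $0\le h_s'(u)\le\min(1,u)$. Two integrations by parts therefore produce no boundary terms, and give
$$
\int_0^\infty h_s(u)\,u^{-\kappa-1}\,du
=\frac{s(1-s)}{\kappa(\kappa-1)}\int_0^\infty u^{1-\kappa}(1+u)^{s-2}\,du=\psi(s). \tag{6}
$$
The function $\psi$ is smooth on $[0,1]$ and vanishes at both ends. By (6) it is strictly concave, because $s\mapsto h_s(u)$ is strictly concave for each $u>0$. So it has a unique maximizer, which lies in $(0,1)$.

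Finally, put $b=a/n$, so that $b\to0$. Under $P_0$, the variable $U=\epsilon L(X_1)=e^{\mu(X_1-\kappa\mu)}$ has density
$$
b\,u^{-\kappa-1}e^{-(\log u)^2/(2\mu^2)},\qquad u>0 .
$$
For $\epsilon\le\tfrac12$ we have $h_s(u/(1-\epsilon))\le4\min(u,u^2)$. Dominated convergence and (6) thus give
$$
E_0\,h_s\bigl(U/(1-\epsilon)\bigr)=b\,(\psi(s)+o(1)).
$$
Since $1+Y=(1-\epsilon)\bigl(1+U/(1-\epsilon)\bigr)$ and $E_0U=\epsilon$,
$$
E_0(1+Y)^s=(1-\epsilon)^s\Bigl[1+\frac{s\epsilon}{1-\epsilon}-b\,(\psi(s)+o(1))\Bigr]
=1-b\,(\psi(s)+o(1))+O(\epsilon^2).
$$
Moreover $\epsilon^2=o(b)$, because $2\beta=(4\kappa-2)r>\kappa^2r$. Therefore $a^{-1}\log E_0Z^s\to-\psi(s)$, and Lemma 2 applies. $\blacksquare$

### Strong signals

For completeness we record the other general rate theorem of [1]. The proof is a condensed form of the one given there.

**Theorem 4** ([1, Theorem 3.3]). *Suppose that $n\epsilon\to\infty$, and that $E_0[L;\,L>1+M/\epsilon]\to1$ for every sufficiently large $M$. Then*
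$$
\limsup_{n\to\infty}\frac{\log P_{\rm FA}}{n\epsilon}\le-1,\qquad \lim_{n\to\infty}\frac{\log P_{\rm MD}}{n\epsilon}=-1 .
$$

*Proof.* Fix $0<c<s<1$. Since $h_s(y)/(1+y)\to s$ as $y\to\infty$, for large $M$ we have $h_s(Y)\ge c(1+Y)\ge c\epsilon L$ on $\{Y>M\}$. Hence
$$
P_{\rm FA}+P_{\rm MD}=E_0\min(1,Z)\le E_0Z^s=\bigl(1-E_0h_s(Y)\bigr)^n\le e^{-n\epsilon(c+o(1))}.
$$
Letting $c\uparrow1$ gives both upper bounds. Conversely, $Z\ge(1-\epsilon)^n$, so
$$
P_{\rm MD}=E_0[Z;\,Z<1]\ge(1-\epsilon)^n(1-P_{\rm FA})=e^{-n\epsilon(1+o(1))}.\qquad\blacksquare
$$
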